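# The exact leading constant of God's number for large Rubik's Cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that God's number of the $n\times n\times n$ Rubik's Cube is $(c+o(1))\,n^2/\lg n$, where $c=\frac14\lg\frac{24!}{(4!)^6}\approx12.88$. So the counting lower bound is asymptotically exact, and a deterministic polynomial-time algorithm attains it. We also determine the leading constant for the $n\times n\times1$ cube, for the supercube, and for the outer-block and block move metrics.

## 1. Introduction

Write $\lg=\log_2$. We consider three puzzles:

- the **cube**, the ordinary $n\times n\times n$ Rubik's Cube;
- the **supercube**, the same puzzle with all stickers distinguishable;
- the **flat cube**, of size $n\times n\times1$.

In the *slice metric*, a move turns one slice. In the *block metric*, it turns any run of consecutive parallel slices. In the *outer-block metric*, the run must contain a face. For the cube and supercube we treat all three metrics, with a half turn counted as either one move or two. For the flat cube we use the slice metric, in which a move flips one row or column by $180^\circ$. *God's number* is the largest number of moves needed to solve a reachable configuration.

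### Previous results

All of the following concern the slice metric.

Demaine, Demaine, Eisenstat, Lubiw and Winslow [1] proved that God's number is $\Theta(n^2/\lg n)$ for the cube and the flat cube. Their counting argument gives the lower-bound constants $\frac14\lg(24!/(4!)^6)$ and $\frac14\lg6$. Salkinder [4] gave an exact count of the cube's configurations. Demaine, Eisenstat and Rudoy [2] proved that solving a given configuration optimally is NP-complete.

Mrzyglocki, Rokicki, Perroni-Scharf and Demaine [3] asked for the correct leading constant and gave the best previous upper bounds. The version of their paper that I have read gives the constant $30.5$ for the cube and $1.5$ for the flat cube. These are within factors $2.37$ and $2.33$ of the lower bounds. The paper is also listed under a title announcing the stronger factor $1.15+o(1)$, which corresponds to a constant of about $14.8$ for the cube.

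### The new result

We close the gap. Define $c$ by the following table.

| Puzzle | $c$ |
|---|---|
| cube | $\frac14\lg\big(24!/(4!)^6\big)\approx12.882$ |
| supercube | $\frac14\lg(24!/2)\approx19.509$ |
| flat cube | $\frac14\lg6\approx0.646$ |

Let $\gamma=1$ for the slice and outer-block metrics, and $\gamma=\frac12$ for the block metric.

**Theorem 1.** *The following hold for each puzzle and metric above.*

*(a) A deterministic polynomial-time algorithm transforms any reachable configuration into any other using at most*
$$\Big(1+O\Big(\frac{\lg\lg n}{\lg n}\Big)\Big)\frac{\gamma c\,n^2}{\lg n}$$
*moves. On the cube and supercube it uses only quarter turns.*

*(b) All but an $O(2^{-n})$ fraction of the reachable configurations need at least $(1-O(1/\lg n))\,\gamma c\,n^2/\lg n$ moves to solve.*

*Hence God's number and the diameter of the configuration graph are both $(\gamma c+o(1))\,n^2/\lg n$. On almost every configuration, the algorithm's solution is within a factor $1+o(1)$ of the shortest.*

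Part (a) is new. Part (b) is the counting argument of [1].

### Method

To meet the counting bound in the slice metric, almost every move must carry almost $\lg n$ bits of information. As in [1, 3], we split the puzzle into bounded-size cells, arrange them in a matrix, and solve narrow strips of the matrix using a shared dictionary of column patterns. This technique goes back to Lupanov [5]. As in [3], each cell is solved by a subsequence of one fixed list of operations.

This approach has two sources of loss, and we remove both.

1. A commutator makes each row move and then undoes it, which costs a factor of two. In Section 3 we instead use column moves to *reverse the direction* of a row move on chosen cells. Row moves then need not be undone one by one.

2. Naming a subsequence of $r$ operations takes $r$ bits, which exceeds the information in a cell. In Section 4 we use a long list, so that each cell has many solutions. A betting argument chooses among them so that we pay only for the *density* of the set of solutions.

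The second step uses random subproducts, in the spirit of Erdős and Rényi [6]. It also resembles the use of rejection sampling in communication complexity [7]. No result from these papers is needed in the proofs.

## 2. Cells

Permutations act on the right. We write $\sigma^\tau=\tau^{-1}\sigma\tau$ and $[\sigma,\tau]=\sigma^{-1}\tau^{-1}\sigma\tau$. We use the simplicity of $A_{24}$ and two other standard facts.

- **(F1)** If the supports of $\sigma$ and $\tau$ share exactly one point $p$, then $[\sigma,\tau]$ is a 3-cycle on $\{p,p\sigma,p\tau\}$.
- **(F2)** A family of 3-cycles whose supports form a connected hypergraph covering a finite set $P$ generates $\mathrm{Alt}(P)$.

Unless stated otherwise, a move is a quarter turn of one slice, or a flip on the flat cube. A slice quarter turn is one block move and costs at most two outer-block moves. So $O(\cdot)$ bounds on length hold in every metric.

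### 2.1 Indices

Let $m=\lfloor n/2\rfloor-1$. On the cube and supercube, a face has depth $0$, and the six slices at depth $i\in\{1,\dots,m\}$ have *index* $i$. On the flat cube, the two rows at depth $i\in\{1,\dots,m\}$ have *row index* $i$. Columns likewise have *column indices*, which we regard as distinct from row indices. Boundary slices, and middle slices when $n$ is odd, are *unindexed*.

A sticker position has index $i$ if its cubie lies in a slice of index $i$. Each position has at most two indices. Every move preserves the index set of every sticker, and a move of index $i$ fixes all positions that lack index $i$. This gives the following principle.

**Locality.** On the positions with no index in a set $I$, the action of a move sequence is unchanged if we delete all its moves with index in $I$.

The positions with two distinct indices $x,y$ form the **cell** $(x,y)$. On the cube and supercube we take $x>y$. On the flat cube, $x$ is the row index and $y$ is the column index. The number of cells is $Q=\binom m2$ in the first case and $Q=m^2$ in the second.

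### 2.2 A cell of the cube or supercube

Identify the six faces with their outward unit normals. Let $\rho_f$ be the rotation by $90^\circ$ about $f$. Label the 48 positions of cell $(x,y)$ by the triples $(u,v,w)$ of mutually perpendicular normals. The position $(u,v,w)$ lies on face $u$, at depth $x$ from face $v$ and at depth $y$ from face $w$.

The moves affecting the cell are the following *letters* and their inverses.

- $U_f$ turns face $f$. It applies $\rho_f$ to the triples with $u=f$.
- $V_f$ turns the slice at depth $x$ from $f$. It applies $\rho_f$ to the triples with $v=f$.
- $W_f$ turns the slice at depth $y$ from $f$. It applies $\rho_f$ to the triples with $w=f$.

They generate a group $G$ that does not depend on $x$, $y$ or $n$.

Let $P$ be the set of the 24 pairs $(u,w)$ of perpendicular normals. The sign in $v=\pm\,u\times w$ splits the cell into two $G$-invariant *halves*, each a copy of $P$. Each $U_f$ acts as the same 4-cycle on both copies, and so does each $W_f$.

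Fix a face $f_0$ and put
$$a=V_{f_0},\qquad \kappa=a^2,\qquad N=\mathrm{Alt}(P)\times\mathrm{Alt}(P).$$
Then $a=(\alpha_+,\alpha_-)$, where $\alpha_\pm$ is a 4-cycle on $\{(u,w):u\times w=\pm f_0\}$. In particular, $\alpha_+$ and $\alpha_-$ have disjoint supports in $P$.

**Lemma 2.** *(i) There is a product $\beta$ of commutators $[U_f,W_g]$ such that $a^\beta=a^{-1}$.*

*(ii) The $G$-conjugates of $\kappa$ generate $N$.*

*Proof.* For $p=(f,g)\in P$, the supports of $U_f$ and $W_g$ in $P$ meet exactly in $p$. By (F1), $[U_f,W_g]$ is a 3-cycle on $\{p,pU_f,pW_g\}$.

These triples connect all pairs with a common first coordinate, and all pairs with a common second coordinate. Given $(u,w)$ and $(u',w')$, choose a normal $w''$ perpendicular to both $u$ and $u'$. The chain $(u,w),(u,w''),(u',w''),(u',w')$ shows that the hypergraph of triples is connected. By (F2), the commutators generate the diagonal group $\{(\pi,\pi):\pi\in\mathrm{Alt}(P)\}$.

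Conjugating a 4-cycle by the transposition of two opposite points inverts it. Let $\pi$ be the product of one such transposition for $\alpha_+$ and one for $\alpha_-$. Then $\pi$ is even, and it inverts both cycles because their supports are disjoint. Taking $\beta=(\pi,\pi)$ proves (i).

Choose a 3-cycle $\tau$ with one point in the support of $\alpha_+$ and two points outside both supports. By (F1), $[(\tau,\tau),a]=(\tau',1)$ for a 3-cycle $\tau'$. The conjugates of this element under the diagonal group generate $\mathrm{Alt}(P)\times1$. Together with the diagonal group, this gives $N\le G$.

The $G$-conjugates of $\kappa=(\alpha_+^2,\alpha_-^2)$ generate a normal subgroup of $N$ that projects nontrivially to both factors. The factors are nonabelian and simple, so this subgroup is $N$. ∎

For the cube, let $\Omega$ be the set of colourings of a cell in which each half has four stickers of each colour. Every reachable state of a cell lies in $\Omega$, and $|\Omega|=(24!/(4!)^6)^2$. The group $N$ is transitive on $\Omega$, because swapping two stickers of equal colour corrects the parity in either half.

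For the supercube, let $\Omega$ be the $N$-orbit of the solved state of a cell. Then $|\Omega|=(24!/2)^2$.

### 2.3 A cell of the flat cube

A cell consists of four cubies. Number their positions $1,2$ in one row and $3,4$ in the other. The row flips $(1\,2),(3\,4)$ are the $V$-letters. The column flips $(1\,3),(2\,4)$ are the $W$-letters.

A flip that moves a cubie turns it over and carries it between the sets $\{1,4\}$ and $\{2,3\}$. So the permutation of the cubies determines the permutation of the stickers, and the letters generate $G=S_4$. The visible state records exactly which two positions hold the cubies that began in $\{1,4\}$. Let $\Omega$ be the set of these six states.

Put $a=(1\,2)$, $b=(1\,3)$ and $\kappa=a^ba$. Then $\kappa$ is a 3-cycle, and
$$a^b=\kappa a,\qquad a\kappa a=\kappa^{-1}.\tag{1}$$
The conjugates of $\kappa$ generate $N=A_4$, which is transitive on $\Omega$.

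Thus, in all three puzzles, the $G$-conjugates of $\kappa$ generate a group that is transitive on $\Omega$, and
$$Q\lg|\Omega|=cn^2+O(n).\tag{2}$$

### 2.4 Positions outside the cells

Fix a reachable starting configuration and a reachable target. For the supercube, relabel the stickers so that the target is the solved state. Let $B$ be the set of positions that lie in no cell. The next lemma is standard (compare [1]), and we include a proof.

**Lemma 3.** *In polynomial time we can find $O(n)$ moves after which the configuration agrees with the target on $B$ and every cell has its state in $\Omega$.*

*Proof.* Let $B_0$ consist of the positions with no index, and $B_i$ of those with index set $\{i\}$. These sets partition $B$ and have bounded size.

Fix the parity of $n$. The action on $B_0\cup B_i$ of the unindexed moves and the moves of index $i$ does not depend on $i$ or $n$. (On the flat cube there is one such action for row indices and one for column indices.) So the unindexed moves induce a group of bounded order on all of $B$. Each element of this group is therefore a product of boundedly many moves.

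Take any move sequence from the start to the target. Rewrite it as $g_0p_1\cdots p_s$, where $g_0$ is a product of unindexed moves and each $p_t$ is an indexed move conjugated by such a product. If this move has index $i$, then $p_t$ fixes $B\setminus B_i$ pointwise.

Hence the sequence acts on $B$ as $g_0\prod_i g_i$, where $g_i$ lies in the group generated on $B_i$ by the conjugates of index $i$. That group has bounded order, and its generators are realized on $B$ by sequences of bounded length. So $g_0$ and each $g_i$ cost $O(1)$ moves. To find them, try each of the boundedly many $g_0$, and then search the boundedly many $g_i$ separately for each $i$.

The assertion about $\Omega$ needs proof only for the supercube. Take a move sequence from the solved state to the present state. Suppose it has $q$ face turns and $q_i$ turns of index $i$. It permutes the corners with sign $(-1)^q$. On the 24 edge cubies of index $i$, a face turn induces two 4-cycles and a turn of index $i$ induces one, so the sign there is $(-1)^{q_i}$. Since $B$ is solved, $q$ and all $q_i$ are even. Each half of cell $(x,y)$ is therefore permuted with sign $(-1)^{q+q_x+q_y}=1$. ∎

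## 3. Applying one operation to chosen cells

Let $X,Y$ be disjoint nonempty sets of indices such that every $(x,y)\in X\times Y$ is a cell. We call the elements of $X$ *rows* and those of $Y$ *columns*. We identify vectors in $\{0,1\}^Y$ with subsets of $Y$, and write $\oplus$ for addition modulo 2.

For a word $\sigma$ in the letters and sets $R\subseteq X$ and $C\subseteq Y$, define a move sequence $\sigma(R,C)$ as follows. Perform each $V$-letter at every index in $R$, each $W$-letter at every index in $C$, and each $U$-letter once. This sequence acts as $\sigma$ on every cell of $R\times C$.

A *dictionary* is a nonempty set $D\subseteq\{0,1\}^Y$. A *$D$-decomposition of length $L$* writes a vector as a sum of $L$ nonzero members of $D$ with pairwise disjoint supports. Note that $L\le|Y|$.

Let $\kappa'$ be a $G$-conjugate of $\kappa$, and let $M\in\{0,1\}^{X\times Y}$ be a matrix with rows $M_x$. The **gate** $(\kappa',M)$ is the permutation that applies $\kappa'$ to each cell $(x,y)$ with $M_{xy}=1$ and fixes every other sticker of the puzzle.

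**Lemma 4.** *Put $H=|X|+|Y|^2|D|$.*

*(a) Suppose each $M_x$ has a given $D$-decomposition of length $L_x$. Then the gate can be performed in $\sum_xL_x+O(H)$ slice moves.*

*(b) On the cube or supercube, suppose $X$ is an interval and put $M_{\min X-1}=0$. Suppose each $M_x\oplus M_{x-1}$ has a given $D$-decomposition of length $L_x$. Then the gate can be performed in $\gamma\sum_xL_x+O(H)$ quarter turns in the outer-block or block metric.*

*Proof.* It suffices to treat $\kappa'=\kappa$. Indeed, $\kappa'=\kappa^\sigma$ for a word $\sigma$ of bounded length. Every cell is invariant under all moves, so conjugating the gate $(\kappa,M)$ by $\sigma(X,Y)$ gives the gate $(\kappa',M)$. This adds $O(|X|+|Y|)$ moves.

**Cube and supercube.** Suppose we have sets $R_d\subseteq X$, for $d\in D$, such that
$$M_x=\bigoplus_{d:\;x\in R_d}d\qquad\text{for all }x\in X.\tag{3}$$
Let $\ell_x$ be the number of $d$ with $x\in R_d$. With the word $\beta$ from Lemma 2, perform
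$$\prod_{d\in D}\Big(\beta(\emptyset,d)^{-1}\;a(R_d,\emptyset)\;\beta(\emptyset,d)\Big)\cdot\prod_{x\in X}a(\{x\},\emptyset)^{-\ell_x},\tag{4}$$
reducing the last exponents modulo 4. We check its action on three kinds of position.

- *Positions with no index in $X$.* By locality we may delete the $a$-moves. The remaining moves cancel.

- *Positions with no index in $Y$.* By locality we may delete the $W$-moves. Each $\beta(\emptyset,d)$ then cancels, because $\beta$ is a product of commutators $[U_f,W_g]$. The $a$-moves turn parallel slices, so they commute. Each slice has total rotation zero.

- *The cell $(x,y)\in X\times Y$.* The factor for $d$ acts trivially if $x\notin R_d$. If $x\in R_d$, it acts as $a$ when $d_y=0$, and as $a^\beta=a^{-1}=a\kappa$ when $d_y=1$. Since $\kappa=a^2$ has order 2, (3) shows that the first product acts as $a^{\ell_x}\kappa^{M_{xy}}$. The second product removes $a^{\ell_x}$.

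So (4) performs the gate. Apart from the factors $a(R_d,\emptyset)$, it uses $O(|X|+|Y||D|)$ moves.

For (a), let $R_d$ be the set of rows whose decomposition uses $d$. Then (3) holds and $\sum_d|R_d|=\sum_xL_x$.

For (b), let $E_d$ be the set of $x$ for which the decomposition of $M_x\oplus M_{x-1}$ uses $d$. Put
$$R_d=\{x\in X:\ |\{x'\in E_d:x'\le x\}|\text{ is odd}\}.$$
Then (3) holds by telescoping. The set $R_d$ is a union of $\lceil|E_d|/2\rceil$ intervals. Turning the slices of one interval costs one block move or two outer-block moves. Since $\sum_d|E_d|=\sum_xL_x$, the bound follows.

**Flat cube.** List the vectors in the decomposition of each row. Append at most five zero vectors so that the length of each list is divisible by 6. Let $R_{s,d}$ be the set of rows whose list has $s$-th entry $d$.

For $s=1,\dots,|Y|+5$ in order, and for each $d\in D\cup\{0\}$, perform
$$b(\emptyset,C)\;a(R_{s,d},\emptyset)\;b(\emptyset,C),\qquad\text{where } C=\begin{cases}d&\text{if $s$ is odd},\\ Y\setminus d&\text{if $s$ is even}.\end{cases}$$
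This uses $\sum_xL_x+O(H)$ moves in total.

On positions with no index in $X$, the column flips cancel. On positions with no index in $Y$, the row flips commute and each occurs an even number of times.

Consider a cell $(x,y)\in X\times Y$. Let $d,d'$ be the entries in places $2t-1$ and $2t$ of the list of $x$. By (1), these two entries act on the cell as
$$\kappa^{d_y}a\,\kappa^{1-d'_y}a=\kappa^{d_y+d'_y-1}.$$
The number of such pairs is divisible by 3, and $\kappa^3=1$. So the total action is $\kappa^{M_{xy}}$. ∎

Taking $|X|=|Y|=1$ and using transitivity on $\Omega$ gives the following.

**Corollary 5.** *One cell can be taken from any state in $\Omega$ to any other in $O(1)$ moves, fixing all other stickers.*

## 4. Choosing the gates

List the $G$-conjugates of $\kappa$, and repeat the list periodically to obtain $\kappa_1,\kappa_2,\dots$. For $\omega,\omega'\in\Omega$, let
$$S_r(\omega,\omega')=\{e\in\{0,1\}^r:\ \omega\,\kappa_1^{e(1)}\cdots\kappa_r^{e(r)}=\omega'\}.$$
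The *density* of a set $S\subseteq\{0,1\}^r$ is $|S|/2^r$.

**Lemma 6.** *For every $\lambda\ge2$ there is $r=O(\lg\lambda)$ such that every $S_r(\omega,\omega')$ has density at least $2^{-1/\lambda}/|\Omega|$.*

*Proof.* One pass through the list, with independent uniform exponents in $\{0,1\}$, is one step of a Markov chain on $\Omega$. The chain does not depend on $\lambda$. It is doubly stochastic, being an average of permutations. The identity and each single $\kappa_j$ occur with positive probability, so the chain is aperiodic and irreducible.

Its $t$-step transition probabilities therefore converge to $1/|\Omega|$ exponentially fast in $t$. Since $1-2^{-1/\lambda}\ge1/(2\lambda)$, some $t=O(\lg\lambda)$ suffices. ∎

The next lemma is the core of the proof. Its main term depends on the density of the sets and not on the length $r$.

**Lemma 7 (selection).** *Let $k,r\ge1$ and $n,T\ge2$ be integers, and let $X$ be a set of at most $n$ rows. For $x\in X$ and $y\in\{1,\dots,k\}$, let $S_{xy}\subseteq\{0,1\}^r$ have density at least $2^{-h}$.*

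*In deterministic time polynomial in $n,k,T,2^r$, we can find strings $e_{xy}\in S_{xy}$, dictionaries $D_1,\dots,D_r\subseteq\{0,1\}^k$, and a $D_j$-decomposition of each vector $(e_{x1}(j),\dots,e_{xk}(j))$, of length $L_{xj}$, such that*
$$|D_j|=O(k^3T\lg n)\quad\text{for all }j,\qquad\quad\sum_{j=1}^rL_{xj}\le\frac{kh}{\lg T}+2r\quad\text{for all }x.$$

*Proof.* We fix the bits in rounds $j=1,\dots,r$. In round $j$, each row $x$ fixes $e_{x1}(j),\dots,e_{xk}(j)$ from left to right, one segment at a time.

**The potential.** Fix a row $x$. Let $\mu_y$ be the fraction of the completions of the already fixed bits of $e_{xy}$ that lie in $S_{xy}$. Put $\Phi=\prod_y\mu_y$. Initially $\Phi\ge2^{-kh}$, and always $\Phi\le1$.

We will keep $\Phi>0$. When all bits are fixed, each $\mu_y$ is 0 or 1, so this ensures that $e_{xy}\in S_{xy}$ for all $y$.

**The test.** Suppose the row is in round $j$ and its first unfixed position is $y_0$. For $y\ge y_0$, setting $e_{xy}(j)=t$ would multiply $\mu_y$ by some factor $\theta_y(t)\ge0$. These factors satisfy
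$$\theta_y(0)+\theta_y(1)=2.$$

The row tests a vector $z\in\{0,1\}^k$ by betting on its bits. It starts with capital $K=4k$. For $y=y_0,y_0+1,\dots$, it replaces $K$ by $\lfloor\theta_y(z_y)K\rfloor$. It stops as soon as $K\ge4kT$ or position $k$ has been read. It *accepts* $z$ if the final capital $K^*$ is at least $2k$.

On accepting, the row sets $e_{xy}(j)=z_y$ for all the positions it has read. These positions form its next segment. The potential is multiplied by at least $K^*/(4k)$. Hence:

- a segment ending before position $k$ multiplies $\Phi$ by at least $T$;
- a segment ending at position $k$ multiplies $\Phi$ by at least $1/2$.

In particular, $\Phi$ stays positive.

**A uniform random $z$ is accepted with probability at least $1/(8T)$.** Regard the capital as constant after the test stops. Each bet is fair, except for a rounding loss of at most 1. There are at most $k$ bets, so $\mathbb E K^*\ge3k$. The capital before the last bet is below $4kT$, and $\theta_y\le2$, so $K^*<8kT$. Therefore
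$$3k\le\mathbb E K^*\le2k+8kT\cdot\Pr[\text{accept}],$$
which proves the claim.

**Sharing vectors among rows.** Consider any set of rows, each waiting with its own test. By averaging, some $z$ is accepted by at least a $1/(8T)$ fraction of them.

We find such a $z$ by the method of conditional expectations. Fix its bits one at a time, never decreasing the expected number of accepting rows. The state of a test is a position and a nonnegative integer below $8kT$. So dynamic programming computes each conditional acceptance probability exactly in polynomial time.

A *sweep* gives one new segment to every row that has not finished the round. To perform it, find $z$ as above, serve the rows that accept it, and repeat with the rows still waiting. After $q$ vectors, at most $ne^{-q/(8T)}$ rows are waiting. So a sweep uses $O(T\lg n)$ vectors.

Segments are nonempty, so at most $k$ sweeps finish round $j$. Let $D_j$ consist of $0$ and all vectors obtained from some $z$ used in round $j$ by setting the coordinates outside an interval to zero. Then $|D_j|=O(k\cdot T\lg n\cdot k^2)$. The segments of each row, with zero vectors discarded, give the required decomposition.

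**Counting segments.** Suppose a row uses $L$ segments over all rounds. Exactly $r$ of them end at position $k$. So at the end,
$$1\ge\Phi\ge2^{-kh}\,T^{L-r}\,2^{-r}.$$
This gives $L\le r+(kh+r)/\lg T\le kh/\lg T+2r$. ∎

## 5. Proof of Theorem 1

Let $n$ be large, and put
$$\lambda=\lceil\lg n\rceil,\qquad k=\lambda^3,\qquad T=\lfloor n/k^7\rfloor,\qquad h=\lg|\Omega|+1/\lambda.$$
Take $r=O(\lg\lambda)$ from Lemma 6. Then $\lg T=\lg n-O(\lg\lg n)$ and $2^r=\lambda^{O(1)}$.

**Lemma 8 (one strip).** *Let $X,Y$ be as in Section 3, with $X$ an interval and $|Y|\le k$. The cells of $X\times Y$ can be taken from any states in $\Omega$ to any target states in $\Omega$, fixing all other stickers, in*
$$\gamma\,\frac{|X||Y|\,h}{\lg T}+O(rn)$$
*moves. These moves can be found in polynomial time.*

*Proof.* Let $S_{xy}=S_r(\omega_{xy},\omega'_{xy})$, where $\omega_{xy}$ and $\omega'_{xy}$ are the current and target states of cell $(x,y)$. These sets have density at least $2^{-h}$ and can be listed in polynomial time.

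Given any strings $e_{xy}\in S_{xy}$, define matrices $M^j$ by $M^j_{xy}=e_{xy}(j)$. The gates
$$(\kappa_1,M^1),\ \dots,\ (\kappa_r,M^r),$$
performed in order, take every cell of $X\times Y$ to its target. It remains to choose the strings so that the gates are cheap.

*Slice metric.* Apply Lemma 7 with $|Y|$ in place of $k$. Perform each gate by Lemma 4(a). The overhead per gate is $O(n+k^5T\lambda)=O(n)$. The decomposition lengths sum to at most $|X|\big(|Y|h/\lg T+2r\big)$, which gives the stated bound.

*Outer-block and block metrics.* Give row $x$ the class $(x-\min X)\bmod k$. For rows of class $0$, choose $e_{xy}\in S_{xy}$ arbitrarily.

For $i=1,\dots,k-1$ in order, apply Lemma 7 to the rows of class $i$, using the translated sets $S_{xy}\oplus e_{x-1,y}$. Translation preserves density. If the lemma returns strings $\delta_{xy}$, put
$$e_{xy}=\delta_{xy}\oplus e_{x-1,y}\in S_{xy}.$$
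For each such row, the lemma decomposes the differences $M^j_x\oplus M^j_{x-1}$. Their total length, summed over $j$, is at most $|Y|h/\lg T+2r$.

For rows of class $0$, decompose the differences into unit vectors. There are at most $n/k+1$ such rows, so they contribute total length at most $rk(n/k+1)=O(rn)$.

For gate $j$, use the union of its at most $k-1$ dictionaries together with the unit vectors. This dictionary has size $O(k^4T\lambda)$. So the overhead per gate in Lemma 4(b) is $O(n+k^6T\lambda)=O(n)$, and the stated bound follows. ∎

### Upper bound

First apply Lemma 3. Then partition $\{1,\dots,m\}$ into $\lceil m/k\rceil$ intervals $Y$ of size at most $k$.

On the flat cube, regard each $Y$ as a set of column indices. Apply Lemma 8 with $X$ the set of all row indices. This treats every cell exactly once.

On the cube and supercube, apply Lemma 8 to each $Y$ with $X=\{\max Y+1,\dots,m\}$, whenever this set is nonempty. This treats exactly once each cell whose indices lie in different intervals. At most $mk$ cells remain. Treat them one at a time by Corollary 5.

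No step disturbs the result of an earlier one, so we reach the target. The number of moves is at most
$$\gamma\,\frac{Qh}{\lg T}+O\Big(\frac{rn^2}{k}+nk\Big).$$
By (2), $Qh=cn^2\,(1+O(1/\lg n))$. The error term is $O(n^2/\lg^2n)$, and $\lg T=\lg n-O(\lg\lg n)$. So the total is
$$\Big(1+O\Big(\frac{\lg\lg n}{\lg n}\Big)\Big)\frac{\gamma c\,n^2}{\lg n}.$$
Every step is deterministic and takes polynomial time. This proves (a).

### Lower bound

By Corollary 5, at least $|\Omega|^Q$ configurations are reachable. Only $O(1)$ of them count as solved, even if every orientation of the puzzle is allowed.

Let $\nu$ be the number of available moves, plus one for the empty move. Then $\nu=\Theta(n)$ in the slice and outer-block metrics, and $\nu=\Theta(n^2)$ in the block metric. In each case $\lg\nu=\gamma^{-1}\lg n+O(1)$.

At most $O(\nu^\ell)$ configurations can be solved within $\ell$ moves. Take
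$$\ell=\Big\lfloor\frac{Q\lg|\Omega|-n}{\lg\nu}\Big\rfloor.$$
These configurations then form an $O(2^{-n})$ fraction of the reachable ones. By (2), $\ell\ge(1-O(1/\lg n))\,\gamma c\,n^2/\lg n$. This proves (b). ∎

## 6. Remarks

The constants hidden in our lower-order terms are very large. The algorithm is therefore not a practical substitute for the linear-time solver of [3].

Theorem 1 determines God's number up to an additive error of $O(n^2\lg\lg n/\lg^2n)$. Whether the factor $\lg\lg n$ can be removed remains open.
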